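\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ku}{\Bbbk}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
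\newcommand{\Inn}{\operatorname{Inn}}

\title{Maximal fusion subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a weakly group-theoretical fusion category of rank $r$ has at most $cr^{3/2}$ maximal fusion subcategories, where $c$ is an absolute constant. For solvable fusion categories we prove the sharp bound $r-1$ conjectured by Guralnick and Xu. As applications, we bound the number of maximal Hopf subalgebras of a weakly group-theoretical Hopf algebra, and we show that a subgroup of a finite group with $r$ double cosets lies in at most $cr^{3/2}$ maximal subgroups. The last result strengthens theorems of Liebeck--Pyber--Shalev and Lucchini--Moscatiello--Spiga.
\end{abstract}

\maketitle

\section{Introduction}

The lattice of fusion subcategories of a fusion category is a common generalization of the subgroup lattice of a finite group and the lattice of Hopf subalgebras of a semisimple Hopf algebra. Galindo and Jones \cite{GJ} describe this lattice for an equivariantization $\cC^G$, in terms of invariant subcategories of $\cC$, normal subgroups of $G$ and cohomological data. A basic quantitative question about such a lattice is how many maximal proper elements it can have. The purpose of this paper is to bound this number for all weakly group-theoretical fusion categories. This class is closed under equivariantization, graded extension and Morita equivalence \cite{ENO}.

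For groups the question goes back to Wall \cite{Wall}, who conjectured that a finite group $G$ has fewer than $|G|$ maximal subgroups and proved this for solvable $G$. Guralnick and Xu conjectured that a fusion algebra of rank $r$ has fewer than $r$ maximal fusion subalgebras \cite[Conjecture 1.2]{GX}, and that a subgroup $H\le G$ with $r$ double cosets lies in fewer than $r$ maximal subgroups. They proved the second statement for solvable $G$, and they report that Nikshych and Ostrik proved the first for commutative fusion algebras. Both statements contain Wall's conjecture, which was disproved in 2012 (see \cite[Section 5]{Lu}). Outside the solvable case one therefore asks for a polynomial bound. Liebeck, Pyber and Shalev \cite{LPS} showed that $G$ has at most $c|G|^{3/2}$ maximal subgroups, and Lucchini, Moscatiello and Spiga \cite{LMS} showed that at most $c[G:H]^{3/2}$ of them contain $H$.

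These are bounds in terms of the index, which corresponds to the Frobenius--Perron dimension. The rank can be far smaller. For example, a Borel subgroup of $\mathrm{GL}_n(q)$ has $n!$ double cosets for every $q$. Our main result (Theorem \ref{main} and Corollary \ref{fusion}) is that a weakly group-theoretical fusion category of rank $r$ has at most
\[
c\,(r-1)^{3/2}
\]
maximal fusion subcategories, and at most $r-1$ if it is solvable. The same theorem shows that the index can be replaced by the number of double cosets in the bound of \cite{LMS} (Corollary \ref{groups}). To our knowledge, no bound polynomial in $r$ was known in either situation. The bound $c(r-1)^{3/2}$ depends on the classification of finite simple groups. We do not claim that its exponent is optimal, and we do not obtain a polynomial bound for arbitrary fusion categories.

We work with \'etale algebras in the Drinfeld center. As in \cite{GJ}, we intersect with $\Rep(G)$ and study the transversal case through the forgetful functor. The minimal algebras that appear are analogous to those in Davydov's classification \cite{Dav} for $\cZ(\Vect(G))$. Sorting maximal subgroups by their cores, and counting conjugates inside a permutation module, are ideas from \cite{GX}. The use of the O'Nan--Scott theorem together with a bound on first cohomology follows \cite{LPS}. The additional problem here is to show that many overgroups force many double cosets. For affine groups we solve it with an averaging lemma related to the results on almost invariant subspaces in \cite{KP,PR}.

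Section \ref{prelim} collects the results on \'etale algebras and finite simple groups that we use. In Section \ref{primitive} we count core-free maximal overgroups in a primitive group. In Section \ref{bound} we reduce the categorical problem to this count and prove the main theorem. Section \ref{applications} contains the applications to groups and Hopf algebras.

\section{Preliminaries}\label{prelim}

Categories and Hopf algebras are defined over an algebraically closed field $\ku$ of characteristic $0$. Our general references are \cite{EGNO} and \cite{DGNO}. The \textit{rank} of a fusion category is its number of isomorphism classes of simple objects, and $\langle X\rangle$ is the fusion subcategory generated by $X$. We write $a\ll b$ if $a\le cb$ for an absolute constant $c$.

\subsection{\'Etale algebras}

An algebra $A$ in a fusion category $\cC$ is separable if and only if its category of right modules $\cC_A$ is semisimple \cite[Proposition 2.7]{DMNO}. It is \textit{connected} if $\Hom(\one,A)=\ku$. A connected separable algebra is a simple module over itself.

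For a fusion subcategory $\cD\le\cC$, let $A\cap\cD$ be the largest subobject of $A$ that lies in $\cD$. If $A$ is separable, then $A\cap\cD$ is a separable subalgebra. Indeed, it is the internal endomorphism algebra of $A$ in the semisimple $\cD$-module category $\cC_A$.

A commutative separable algebra in a braided fusion category is called \textit{\'etale}. A connected \'etale algebra $A\ne\one$ is \textit{minimal} if its only \'etale subalgebras are $\one$ and $A$. In $\Rep(P)$ the connected \'etale algebras are the algebras $\Fun(P/H)$, and the \'etale subalgebras of $\Fun(P/H)$ are the $\Fun(P/M)$ with $H\le M\le P$.

Let $I$ be the right adjoint of the forgetful functor $\cZ(\cC)\to\cC$. Then $I(\one)$ is a connected \'etale algebra, and its lattice of \'etale subalgebras is anti-isomorphic to the lattice of fusion subcategories of $\cC$ \cite[Theorem 4.10]{DMNO}. The underlying object of $I(\one)$ is $\bigoplus_X X\otimes X^*$, the sum being over the simple objects of $\cC$. By adjunction,
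\begin{equation}\label{rank}
\dim\End(I(\one))=\operatorname{rank}(\cC).
\end{equation}

\subsection{Weakly group-theoretical categories}

A fusion category is \textit{weakly group-theoretical} if it is Morita equivalent to one obtained from $\Vect$ by successive graded extensions. It is \textit{solvable} if the grading groups can be taken cyclic. Both classes are closed under subcategories, quotients, Deligne products and centers, and $\Rep(P)$ is solvable exactly when $P$ is \cite[Propositions 4.1 and 4.5]{ENO}. We need the following consequence of Natale's description of the core \cite{Na}.

\begin{proposition}[{\cite[Proposition 3.10]{GN}}]\label{core}
If $\cC$ is weakly group-theoretical, then $\cZ(\cC)\cong\cG^G$ as braided categories, where $\cG=\bigoplus_{g\in G}\cG_g$ is a braided $G$-crossed fusion category whose trivial component $\cG_e$ is pointed.
\end{proposition}

The crossed braiding consists of isomorphisms $X\otimes Y\to g_*(Y)\otimes X$ for $X\in\cG_g$. The braiding of $\cG^G$ is obtained by composing them with the equivariant structure $g_*(Y)\to Y$.

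\subsection{Finite simple groups}

Let $T$ be a nonabelian finite simple group and $T\le S\le\Aut(T)$. Let $\kappa(T)$ be the number of orbits of $\Aut(T)$ on $T$. By Burnside's theorem $T$ has elements of at least four different orders, so $\kappa(T)\ge4$. We use three consequences of the classification.

\begin{enumerate}
\item[(S1)] $\Out(T)$ is solvable, and $|\Out(T)|\ll\log\kappa(T)$.
\item[(S2)] The number of conjugacy classes of maximal subgroups of $S$ is $\ll(\log|T|)^3$.
\item[(S3)] There is an absolute constant $0<\delta<1/4$ with the following property. Call a core-free maximal subgroup $R<S$ \textit{large} if $|R\cap T|>|T|^{1/2-\delta}$. Let $T$ be of Lie type and $R$ large. Then, apart from boundedly many conjugacy classes of $R$, the group $T$ is classical with natural module $V$ of dimension $n\ge13$, and one of the following holds.
\begin{enumerate}
\item[(a)] $R\cap \mathrm{P\Gamma L}(V)$ is the stabilizer of a proper nonzero subspace, or of two subspaces of complementary dimensions. For each $m$, boundedly many classes involve a subspace of dimension $m$.
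\item[(b)] $T$ is $\mathrm{PSL}_n(q)$ or $\mathrm{PSU}_n(q)$, the group $R\cap T$ is almost simple, and its socle $R_0$ is one of
\[
\mathrm{PSp}_n(q),\quad \mathrm{P\Omega}^{\epsilon}_n(q),\quad \mathrm{PSL}_n(q^{1/2}),\quad \mathrm{PSU}_n(q^{1/2}).
\]
The number of these classes is $\ll n$.
\end{enumerate}
\end{enumerate}

For the inequality in (S1), recall that $|\Out(T)|\le4$ unless $T$ is of Lie type. If $T$ has Lie rank $\ell$ over $\mathbb F_q$, then $|\Out(T)|\ll\ell\log q$, while $T$ has at least $q^{\varepsilon\ell}$ conjugacy classes for an absolute $\varepsilon>0$ \cite{FG}. Statement (S2) is \cite[Theorem 1.3]{GLT}.

Statement (S3) is read off from \cite{LS} for exceptional groups and from \cite{BHR} for $n\le12$. For $n\ge13$, a non-geometric maximal subgroup has order less than $q^{2n+4}$ ($q^{4n+8}$ in the unitary case), or is alternating or symmetric of degree at most $n+2$ \cite{Li}. So it is not large, outside finitely many $T$. The geometric subgroups and their numbers of classes are in \cite[Tables 3.5.A--F]{KL}. Outside finitely many $T$, a large one lies in Aschbacher's class $\mathcal C_1$ or $\mathcal C_8$, in $\mathcal C_2$ with two summands, or in $\mathcal C_3$ or $\mathcal C_5$ for a quadratic field extension. The class $\mathcal C_1$ gives (a). The others comprise boundedly many types, and each type not listed in (b) has boundedly many classes.

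\section{Primitive groups}\label{primitive}

In this section $P$ is a finite group, $H\le P$, and $\cM$ is the set of core-free maximal subgroups of $P$ that contain $H$. We assume $\cM\ne\emptyset$ and put
\[
f=f(P,H)=\sum_{Y}(\dim Y^H)^2,\qquad \rho=f+1,
\]
where $Y$ runs over the \textit{faithful} irreducible representations of $P$ over $\ku$. Our aim is to prove $|\cM|\ll f^{3/2}$.

\begin{lemma}\label{basic}
Let $M\in\cM$.
\begin{enumerate}
\item $M$ has at most $\rho$ double cosets in $P$. In particular $f\ge1$.
\item At most $\rho$ conjugates of $M$ contain $H$, and at most $f$ if $H\neq1$.
\item If $P$ has a unique minimal normal subgroup $N$, then each double coset of $HN$ contains at most $\rho$ double cosets of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be irreducible with $Y^M\neq0$. If its kernel $L$ is nontrivial, then $LM=P$, so $Y$ is trivial. Hence the number of $H$-orbits on $P/M$ is
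\[
1+\sum_{Y\text{ faithful}}\dim Y^M\dim Y^H\le\rho .
\]
This gives (1). The conjugates of $M$ containing $H$ are the stabilizers of the $H$-fixed points of $P/M$. If $H\ne1$, some orbit is not a fixed point. This gives (2). In (3), an irreducible representation is faithful unless it factors through $P/N$, so
\[
f=|H\backslash P/H|-|HN\backslash P/HN|.\qedhere
\]
\end{proof}

\subsection{Abelian socle}

The next lemma is proved by the usual argument for the uniqueness of a maximal destabilizing subobject.

\begin{lemma}\label{average}
Let $W$ be a finite-dimensional module for a finite group $Q$ over any field, and let $U\subseteq W$ be a subspace. Suppose that $\lambda\in\mathbb R$ satisfies $\dim(X\cap U)\le\lambda\dim X$ for every submodule $X$. Then $\dim(U\cap gU)\le\lambda\dim U$ for some $g\in Q$.
\end{lemma}

\begin{proof}
For a subspace $X$ set
\[
\phi(X)=\frac1{|Q|}\sum_{g\in Q}\dim(X\cap gU)-\lambda\dim X .
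\]
This function is $Q$-invariant, takes finitely many values, and satisfies
\[
\phi(X+X')+\phi(X\cap X')\ge\phi(X)+\phi(X').
\]
So the subspaces at which $\phi$ is maximal are closed under sums, and the largest one $X$ is a submodule. Then $\phi(U)\le\phi(X)=\dim(X\cap U)-\lambda\dim X\le0$.
\end{proof}

\begin{proposition}\label{affine}
If $P$ has an abelian minimal normal subgroup $V$, then $|\cM|\le\rho^{3/2}$. If $P$ is solvable, then $|\cM|\le f$.
\end{proposition}

\begin{proof}
Fix $Q\in\cM$. Then $P=V\rtimes Q$, the subgroup $V$ is the unique minimal normal subgroup of $P$, and it is a faithful irreducible $\mathbb F_pQ$-module for some prime $p$. The members of $\cM$ are the complements to $V$ that contain $H$. If $Q=1$ then $|\cM|=1$, so assume $Q\ne1$. Then $V^Q=0$.

Let $d=\dim V$ and $h=\dim H^1(Q,V)$, both over $\mathbb F_p$. Since $V$ is faithful and irreducible, $h\le d/2$ by the theorem of Guralnick and Hoffman \cite{GH}. The group $Q$ acts on $W=Z^1(Q,V)$ by
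\[
(g\cdot \gamma)(x)=g\,\gamma(g^{-1}xg)=\gamma(x)+(x-1)\gamma(g).
\]
Thus $g$ fixes $\gamma$ if and only if $\gamma(g)=0$, and so $W^Q=0$. Identify $V$ with the submodule of coboundaries. Then $W/V$ is a trivial module of dimension $h$. A submodule meeting $V$ trivially would lie in $W^Q$, so every nonzero submodule contains $V$.

The members of $\cM$ correspond to the cocycles vanishing on $H$, that is, to the elements of $U=W^H$. Put $z=\dim U$ and $z_0=\dim(U\cap V)$. A nonzero submodule $X$ has dimension $d+t$ with $0\le t\le h$, and $\dim(X\cap U)\le z_0+t$. As $z_0\le d$, Lemma \ref{average} applies with $\lambda=(z_0+h)/(d+h)$. Let $g$ be the element it provides. The image of $U+gU$ in $W/V$ equals that of $U$, and has dimension $z-z_0$. Using $z\le d+h$, we get
\[
\dim\big((U+gU)\cap V\big)\ge z+z_0-\lambda z
=\frac{zd}{d+h}+z_0\Big(1-\frac z{d+h}\Big)\ge\frac{2z}3 .
\]
The subspace $U+gU$ is fixed pointwise by $H\cap gHg^{-1}$, so this group has at least $p^{2z/3}$ orbits on $V$. For $v,v'\in V$ we have $HvgH=Hv'gH$ if and only if $v$ and $v'$ lie in the same such orbit. All these double cosets lie in one double coset of $HV$. By Lemma \ref{basic}(3), $p^{2z/3}\le\rho$, and hence $|\cM|=p^z\le\rho^{3/2}$.

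If $P$ is solvable, then all complements to $V$ are conjugate, by the classical theorem of Galois and Ore. When $H\ne1$, Lemma \ref{basic}(2) gives $|\cM|\le f$. When $H=1$, we have $|\cM|\le|V|\le(|V|-1)|Q|=f$.
\end{proof}

\subsection{Almost simple groups}

\begin{lemma}\label{almostsimple}
Let $S$ be almost simple with socle $T$, and let $\cR$ be a nonempty set of core-free maximal subgroups of $S$, meeting $t$ conjugacy classes. Let $K=\bigcap_{R\in\cR}R$, and let $\sigma$ be the number of double cosets of $K$ in $KT$. Then $t\ll\sigma^{1/2}$.
\end{lemma}

\begin{proof}
We may ignore finitely many $T$. Each $R\in\cR$ has at most $\sigma$ double cosets in $S=RT$. Also
\begin{equation}\label{order}
\sigma\ge\frac{|KT|}{|K|^2}\ge\frac{|T|}{|K\cap T|^2\,|\Out(T)|}.
\end{equation}
If some $R\in\cR$ is not large, then $\sigma\ge|T|^{2\delta}/|\Out(T)|$, and (S1) and (S2) finish the proof. So assume that all members of $\cR$ are large. It suffices to bound each of the following four kinds of classes separately.

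First let $T=A_n$. A primitive subgroup not containing $A_n$ has order less than $4^n$ \cite{PS}. So each $R\in\cR$ is the stabilizer of a subset or of a partition into equal parts.

\textit{Subsets.} Let $\Delta_1,\dots,\Delta_s$ be the orbits of $K$. There are $2^s$ invariant subsets. Choose a point in each $\Delta_i$, and let $g$ be an even permutation of the chosen points. The numbers $|\Delta_i\cap g\Delta_j|$ depend only on $KgK$, and they determine $g$. Hence $\sigma\ge s!/2$, and $2^s\ll\sigma^{1/2}$.

\textit{Partitions.} There is at most one class for each divisor of $n$, so the number of classes is $\ll n^{1/4}$. Suppose $R\in\cR$ stabilizes a partition into $a$ parts of size $b$. Exchanging $j\le b/2$ points between two parts gives partitions in distinct $R$-orbits as $j$ varies. So does cyclically permuting one point from each of $j$ parts, for $j=1,\dots,a$. Hence $\sigma\ge\max(a,b/2)\ge\sqrt n/2$, as required.

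Now let $T$ be of Lie type. By (S3) it remains to treat the kinds (a) and (b).

\textit{Kind} (a). Let $K^0=K\cap \mathrm{P\Gamma L}(V)$. It has index at most $2$ in $K$, so it has at most $2\sigma$ double cosets in $K^0T$. Let $s$ be the length of the lattice of $K^0$-invariant subspaces of $V$. By the Jordan--H\"older theorem these subspaces have at most $2^s$ different dimensions, so the number of classes is $\ll2^s$. It is therefore enough to prove that $\sigma\ge\lfloor s/6\rfloor!/4$ for $s\ge12$.

Suppose $T=\mathrm{PSL}(V)$. Take a composition series $V_1<\dots<V_s$, a basis adapted to it, and one basis vector $e_i\in V_i\setminus V_{i-1}$ for each $i$. Let $g$ permute the $e_i$ evenly and fix the other basis vectors. The numbers $\dim(V_i\cap gV_j)$ depend only on $K^0gK^0$, and they determine the permutation. Thus $2\sigma\ge s!/2$.

Otherwise $V$ carries a nondegenerate bilinear or hermitian form, which is the polar form in the orthogonal case. Let $U$ be a maximal totally isotropic invariant subspace, and let $a$ be its length. Then $V/U^\perp$ also has length $a$.

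Assume $a\ge s/4$. The singular vectors of $U$ form an invariant subspace $U_0$ of codimension at most $1$, which differs from $U$ only for orthogonal groups in characteristic $2$. Apply the argument for $\mathrm{PSL}$ to a composition series of $U_0$, permuting at the same time a dual basis of a totally singular subspace paired with $U_0$. Even permutations give elements of the derived subgroup of the isometry group, and hence of $T$. Thus $2\sigma\ge(a-1)!/2$.

Assume $a<s/4$. By maximality of $U$, every invariant subspace of $U^\perp/U$ is nondegenerate. So $U^\perp/U$ is an orthogonal sum of at least $s/2$ nonzero invariant subspaces. Group them in threes and lift them to a complement of $U$ in $U^\perp$. We obtain $b=\lfloor s/6\rfloor$ pairwise orthogonal nondegenerate subspaces $W_i\le U^\perp$ of dimension at least $3$, such that each $X_i=U+W_i$ is invariant. Choose a hyperbolic pair in each $W_i$. Let $g\in T$ permute these pairs by an even permutation $w$ and fix their orthogonal complement pointwise. For $i\ne j$, the space $X_i\cap gX_j$ is larger than $U$ exactly when $w(j)=i$. So the double coset of $g$ determines $w$, and $2\sigma\ge b!/2$.

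\textit{Kind} (b). We may assume that $n$ is large, and that there are distinct $R,R'\in\cR$ of this kind with $R_0\cong R_0'$, since otherwise the number of classes is bounded. If $R_0\le R'$, then $R_0=R_0'$ because $R_0$ is perfect, and $R=N_S(R_0)=R'$. So $R_0\cap R'$ is a proper subgroup of $R_0$. By \cite[Table 5.2.A]{KL}, its index is at least $q^{n-3}$ in the first two cases of (b), where $|R\cap T|\le q^{n(n+1)/2+O(1)}$. Its index is at least $q^{(n-1)/2}$ in the last two cases, where $|R\cap T|\le q^{n^2/2+O(1)}$. In all cases
\[
|K\cap T|\le q^{n(n-1)/2+O(1)} .
\]
Since $|T|/|\Out(T)|\ge q^{n^2-O(1)}$, inequality \eqref{order} gives $\sigma\ge q^{n-O(1)}\ge n^2$. The number of classes is $\ll n$, so the proof is complete.
\end{proof}

\subsection{Nonabelian socle}

Suppose that the socle of $P$ is $N=T_1\times\dots\times T_l$, with each $T_i\cong T$ nonabelian simple. Put $P_1=N_P(T_1)$, and let $S\le\Aut(T_1)$ be the group induced by $P_1$. Every $M\in\cM$ satisfies $P=MN$. By the O'Nan--Scott theorem in the form given in \cite{AS,Ko}, it is of one of three types.

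\begin{enumerate}
\item[(A)] $N$ is minimal normal and $M\cap N=\prod_i(M\cap T_i)\ne1$. The image $R$ of $M\cap P_1$ in $S$ is a core-free maximal subgroup with $R\cap T_1=M\cap T_1$. The conjugacy class of $R$ in $S$ determines that of $M$ in $P$.
\item[(B)] $M\cap N$ projects onto every $T_i$. It is then a product of full diagonal subgroups, one for each part of a partition of $\{1,\dots,l\}$.
\item[(C)] $N$ is minimal normal and $M\cap N=1$. The image of the homomorphism $\varphi\colon P_1/N\cong M\cap P_1\to\Aut(T_1)$ contains $\Inn(T_1)$. The $\Inn(T_1)$-conjugacy class of $\varphi$ determines the conjugacy class of $M$.
\end{enumerate}

\begin{proposition}\label{nonabelian}
If the socle of $P$ is nonabelian, then the number of conjugacy classes that meet $\cM$ is $\ll\rho^{1/2}$.
\end{proposition}

\begin{proof}
We treat each type separately, assuming that it occurs in $\cM$.

\textit{Type} (A). Let $\cR$ be the set of subgroups $R\le S$ arising from members of $\cM$ of this type, and define $K$ and $\sigma$ as in Lemma \ref{almostsimple}. By that lemma it suffices to show $\sigma\le\rho$.

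Let $H^*\ge H$ be the intersection of these members of $\cM$. Then $H^*\cap N=\prod_iK_i$ with $K_i\le T_i$ and $K_1=K\cap T_1$. Suppose that $x,y\in T_1\setminus K_1$ and $y\in H^*xH^*$. Then $y=(uxu^{-1})a$ with $u\in H^*$ and $a\in\prod_iK_i$. If $u\notin P_1$, comparing first coordinates gives $y\in K_1$, a contradiction. So $u\in P_1$, its image in $S$ lies in $K$, and $y\in KxK$. Moreover $x\notin H^*$. Thus elements of $T_1$ in distinct double cosets of $K$ lie in distinct double cosets of $H$. Lemma \ref{basic}(3) gives $\sigma\le\rho$.

\textit{Type} (B). Let $\Pi$ be the partition attached to $M$. It has no singleton part, since $M$ is core-free. Let $i\neq1$ lie in the part containing $1$. Then $M\cap N$ defines an isomorphism $T_1\to T_i$. Let $\alpha$ be its class modulo inner automorphisms.

We claim that $(i,\alpha)$ determines the conjugacy class of $M$. The orbit of the triple $(T_1,T_i,\alpha)$ under $P$ equals its orbit under $M$, because $N$ fixes all such triples. This orbit defines a graph on $\{1,\dots,l\}$, whose components form an $M$-invariant partition $\Pi'$ refining $\Pi$. The product of the projections of $M\cap N$ to the parts of $\Pi'$ is a proper $M$-invariant subgroup of $N$ containing $M\cap N$. By maximality of $M$ it equals $M\cap N$, so $\Pi'=\Pi$. Therefore the orbit determines $\Pi$, and it determines all the identifications within each part modulo inner automorphisms. So it determines $M\cap N$ up to conjugacy in $N$. Since $M=N_P(M\cap N)$, the claim follows.

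The argument also shows that $M$ permutes the parts transitively. Say that there are $b$ parts of size $j\ge2$. The class of $M$ accounts for $j-1\ge l/(2b)$ of the $(l-1)|\Out(T)|$ possible pairs $(i,\alpha)$. If $M\in\cM$ is chosen with $b$ as large as possible, there are thus at most $2b|\Out(T)|$ classes.

Next we count double cosets of this $M$. Within each part $B$, identify the factors with $T$ by means of the diagonal subgroup. To $x=(x_i)\in N$ attach the set $I_B(x)$ of $\Aut(T)$-orbits of the elements $x_i^{-1}x_k$ with $i,k\in B$. The multiset of the $b$ sets $I_B(x)$ is unchanged by conjugation by $M$ and by left multiplication by $M\cap N$. So it depends only on $MxM$. Taking the coordinates in $B$ to be $(y,1,\dots,1)$ with $y\in T$, we see that $I_B(x)$ takes at least $\max(4,\kappa(T)/2)$ values, independently for the different parts. By Lemma \ref{basic}(1),
\[
\rho\ge\max\left(\binom{b+3}{3},\ \frac{\kappa(T)}2\right).
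\]
By (S1), $2b|\Out(T)|\ll\rho^{1/3}\log(2\rho)\ll\rho^{1/2}$.

\textit{Type} (C). Let $Q_0$ be the kernel of $P_1/N\to\Out(T_1)$, which does not depend on $M$. The homomorphism $\varphi$ maps $Q_0$ onto $\Inn(T_1)$. Since $\Inn(T_1)$ has trivial centralizer in $\Aut(T_1)$, the restriction to the normal subgroup $Q_0$ determines $\varphi$. So there are at most $s|\Out(T)|$ classes, where $s$ is the number of normal subgroups of $Q_0$ with quotient $T$.

The group $T^s$ is a quotient of $Q_0\le\Out(T)\wr S_l$. As $\Out(T)$ is solvable, $T^s$ is a section of $S_l$. Hence $2^s$ divides $l!$, and $s\le l$. On the other hand, the double cosets of $M$ correspond to its orbits on $N$ under conjugation. The multiset of $\Aut(T)$-orbits of the $l$ coordinates is constant on each of these. So $\rho\ge\max\big(\binom{l+3}3,\kappa(T)\big)$, and again $s|\Out(T)|\ll\rho^{1/2}$.
\end{proof}

\begin{theorem}\label{primitivebound}
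We have $|\cM|\ll f(P,H)^{3/2}$. If $P$ is solvable, then $|\cM|\le f(P,H)$.
\end{theorem}

\begin{proof}
Since $f\ge1$, we have $\rho\le2f$. If the socle is abelian, apply Proposition \ref{affine}. Otherwise combine Proposition \ref{nonabelian} with Lemma \ref{basic}(2).
\end{proof}

\section{The bound}\label{bound}

In the next three lemmas, $\cG$ is a braided $G$-crossed fusion category with $\cG_e$ pointed, and $F\colon\cG^G\to\cG$ is the forgetful functor.

\begin{lemma}\label{pointed}
Let $A_0\in\cG^G$ be a minimal \'etale algebra that does not lie in $\Rep(G)$. Then
\[
F(A_0)=\bigoplus_{x\in K}x,
\]
where $K$ is a group of pairwise non-isomorphic invertible objects of $\cG$, and each multiplication map $x\otimes F(A_0)\to F(A_0)$ is an isomorphism. The group $K$ is abelian or perfect.
\end{lemma}

\begin{proof}
Write $B=F(A_0)$, a separable algebra in $\cG$. By minimality $A_0\cap\Rep(G)=\one$, so $B$ is connected. If $\cD\le\cG$ is a $G$-invariant fusion subcategory, then $B\cap\cD=F(A_0\cap\cD^G)$. Minimality gives
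\begin{equation}\label{dichotomy}
B\cap\cD=\one\quad\text{or}\quad B\cap\cD=B .
\end{equation}

Let $x\subseteq B$ be a simple subobject. We show that $x$ is invertible. This is clear if $B\in\cG_e$. Otherwise $B\cap\cG_e=\one$ by \eqref{dichotomy}. Since $x$ is homogeneous,
\[
\End_B(x\otimes B)=\Hom(x,x\otimes B)=\Hom(x,x\otimes(B\cap\cG_e))=\ku .
\]
So $x\otimes B$ is a simple $B$-module. The multiplication $x\otimes B\to B$ is a nonzero map of simple modules, hence an isomorphism. Therefore $x$ has Frobenius--Perron dimension $1$.

In both cases $x$ is invertible, so $x\otimes B$ is simple and $x\otimes B\to B$ is an isomorphism. It follows that $\Hom(x,B)=\Hom_B(x\otimes B,B)$ is one-dimensional, and that the simple subobjects of $B$ form a group $K$ under tensor product. This group is $G$-invariant, hence so is $[K,K]$. Applying \eqref{dichotomy} to the subcategory generated by $[K,K]$ shows that $[K,K]$ is $1$ or $K$.
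\end{proof}

\begin{lemma}\label{abelian}
If $K$ is abelian in Lemma \ref{pointed}, then $\langle A_0\rangle$ is Tannakian.
\end{lemma}

\begin{proof}
Let $\beta$ be the image under $F$ of the braiding of $A_0$ with itself, and let $m$ be the multiplication of $F(A_0)$. If $x\in K$ has degree $g$, then $\beta$ maps the summand $x\otimes y$ isomorphically onto the summand $y'\otimes x$, where $y'\cong g_*(y)$. Thus $xy=y'x$ in $K$, and so $y'=y$. Consequently $\beta^2$ acts on the simple summand $x\otimes y$ by a scalar. This scalar is $1$, because $m\beta^2=m$ and $m$ is nonzero on $x\otimes y$.

So $A_0$ centralizes itself, and $\langle A_0\rangle$ is symmetric. By Deligne's theorem \cite[Section 9.9]{EGNO} it has a super fiber functor. The image of $A_0$ is a separable commutative superalgebra. Its odd part generates a nilpotent ideal and is therefore zero. Since $A_0$ generates the category, the fiber functor takes values in $\Vect$.
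\end{proof}

\begin{lemma}\label{unique}
Let $A\in\cG^G$ be a connected \'etale algebra, and let $\cT\le\cG^G$ be a fusion subcategory that is not Tannakian. Then at most one minimal \'etale subalgebra of $A$ generates $\cT$.
\end{lemma}

\begin{proof}
Let $A_1$ and $A_2$ be two such subalgebras. Neither lies in $\Rep(G)$, so Lemma \ref{pointed} applies to both. Each $F(A_i)$ generates the same subcategory of $\cG$ as $F(\cT)$, so they give the same group $K$. By Lemma \ref{abelian}, $K$ is perfect.

Let $E=\Hom_\cG(\one,F(A))$. The crossed braiding of $\one$ with any object is trivial, and $A$ is commutative. So $E$ is a commutative $\ku$-algebra whose elements are central in $F(A)$.

For $x\in K$ choose embeddings $i_x,j_x\colon x\to F(A)$ with images in $F(A_1)$ and $F(A_2)$ respectively. Tensor the isomorphism $x\otimes F(A_1)\to F(A_1)$ with $F(A)$ over $F(A_1)$. This shows that multiplication by $i_x$ is an isomorphism $x\otimes F(A)\to F(A)$. Hence $\Hom(x,F(A))$ is a free $E$-module with basis $i_x$. The same holds for $j_x$, so $j_x=i_xt_x$ for a unique $t_x\in E^\times$.

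Under an identification $x\otimes y\cong xy$, the product $i_xi_y$ is a nonzero scalar multiple of $i_{xy}$, and $j_xj_y$ is a nonzero scalar multiple of $j_{xy}$. Since $E$ is central, $t_xt_y\in\ku^\times t_{xy}$. So $x\mapsto t_x$ is a homomorphism from the perfect group $K$ to the abelian group $E^\times/\ku^\times$, and it is trivial. Therefore $i_x$ and $j_x$ have the same image for every $x$, and $A_1=A_2$.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $\cB$ be a weakly group-theoretical braided fusion category, let $A\in\cB$ be a connected \'etale algebra, and put $r=\dim\End(A)$.
\begin{enumerate}
\item $A$ has at most $c(r-1)^{3/2}$ minimal \'etale subalgebras.
\item If $\cB$ is solvable, then $A$ has at most $r-1$ minimal \'etale subalgebras.
\end{enumerate}
\end{theorem}

\begin{proof}
The category $\cB$ is a braided fusion subcategory of $\cZ(\cB)$. By Proposition \ref{core}, we may therefore assume that $\cB=\cG^G$ with $\cG_e$ pointed.

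For a fusion subcategory $\cT\ne\Vect$ of $\cB$, let $n_\cT$ be the number of minimal \'etale subalgebras of $A$ that generate $\cT$, and put
\[
f_\cT=\sum_{Y\text{ simple},\ \langle Y\rangle=\cT}\big(\dim\Hom(Y,A)\big)^2 .
\]
Every simple object other than $\one$ occurs in exactly one of these sums. As $A$ is connected,
\begin{equation}\label{sum}
\sum_\cT f_\cT=r-1 .
\end{equation}

Suppose that $n_\cT\ne0$, and let $A_0$ be a minimal subalgebra generating $\cT$. If $Y\neq\one$ is a simple subobject of $A_0$, then $A_0\cap\langle Y\rangle\ne\one$. So $A_0\in\langle Y\rangle$ and $\langle Y\rangle=\cT$. Hence $f_\cT\ge1$. If $\cT$ is not Tannakian, Lemma \ref{unique} gives $n_\cT=1\le f_\cT$.

If $\cT$ is Tannakian, write $\cT\cong\Rep(P)$ and $A\cap\cT\cong\Fun(P/H)$. The minimal subalgebras of $A$ lying in $\cT$ are the $\Fun(P/M)$ with $M$ a maximal subgroup containing $H$. Such an algebra generates $\cT$ exactly when $M$ is core-free. An irreducible representation generates $\cT$ exactly when it is faithful, so $f_\cT=f(P,H)$. Theorem \ref{primitivebound} gives $n_\cT\ll f_\cT^{3/2}$. If $\cB$ is solvable, then so is $P$, and $n_\cT\le f_\cT$.

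Both statements now follow by summing over $\cT$, using \eqref{sum} and the inequality $\sum f_\cT^{3/2}\le(\sum f_\cT)^{3/2}$.
\end{proof}

\begin{corollary}\label{fusion}
A weakly group-theoretical fusion category of rank $r$ has at most $c(r-1)^{3/2}$ maximal fusion subcategories. A solvable fusion category of rank $r$ has at most $r-1$.
\end{corollary}

\begin{proof}
The maximal fusion subcategories of $\cC$ correspond to the minimal \'etale subalgebras of $I(\one)\in\cZ(\cC)$. Apply Theorem \ref{main} and \eqref{rank}.
\end{proof}

The second bound is attained by $\Vect((\mathbb Z/2)^n)$. It applies to every fusion category of Frobenius--Perron dimension $p^aq^b$ with $p,q$ prime, since these are solvable \cite[Theorem 1.6]{ENO}.

Theorem \ref{main} also gives partial information about an arbitrary fusion category $\cC$. Two fusion subcategories of $\cZ(\cC)$ generate a quotient of their Deligne product, so $\cZ(\cC)$ has a largest weakly group-theoretical subcategory $\cB$. Applied to $I(\one)\cap\cB$, the theorem bounds by $c(\operatorname{rank}(\cC)-1)^{3/2}$ the number of maximal subcategories of $\cC$ whose \'etale algebra lies in $\cB$.

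\section{Finite groups and Hopf algebras}\label{applications}

\subsection{Maximal overgroups}

\begin{corollary}\label{groups}
Let $G$ be a finite group, and let $H\le G$ have $r$ double cosets. Then $H$ lies in at most $c(r-1)^{3/2}$ maximal subgroups of $G$. Equivalently, a finite transitive permutation group of rank $r$ has at most $c(r-1)^{3/2}$ maximal systems of imprimitivity.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $\Fun(G/H)\in\Rep(G)$.
\end{proof}

Since $r\le[G:H]$, this contains the bound $c[G:H]^{3/2}$ of \cite{LMS}, and for $H=1$ the bound of \cite{LPS}. Applied to $G\le K\rtimes G$, it shows that a finite group $K$ on which $G$ acts by automorphisms with $r$ orbits has at most $c(r-1)^{3/2}$ maximal proper $G$-invariant subgroups.

\subsection{Maximal Hopf subalgebras}

\begin{corollary}\label{hopf}
Let $\cH$ be a semisimple Hopf algebra with $r$ simple subcoalgebras. If its category of comodules is weakly group-theoretical, then $\cH$ has at most $c(r-1)^{3/2}$ maximal Hopf subalgebras. If that category is solvable, then $\cH$ has at most $r-1$.
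\end{corollary}

\begin{proof}
The category of finite-dimensional comodules has rank $r$. Its fusion subcategories correspond to the Hopf subalgebras of $\cH$ by \cite[Theorem 6]{NR}. Apply Corollary \ref{fusion}.
\end{proof}

This covers the Hopf algebras of Kac--Paljutkin type $\ku^G\#^\beta_\mu\ku K$ studied in \cite{GJ}, whose comodule categories are the equivariantizations $\Vect(K)^G$. In the parameterization by triples given there, the maximal Hopf subalgebras are of two kinds. The first consists of the $(L,1,1)$ with $L$ a maximal proper $G$-invariant subgroup of $K$. The second consists of the $(K,N,\eta)$, where $N$ is a minimal normal subgroup of $G$ acting trivially on $K$ and $\eta$ is a $G$-invariant $(\beta,\mu)$-bicharacter. By Corollary \ref{hopf}, there are at most $c(r-1)^{3/2}$ such triples for every choice of $G$, $K$, $\beta$ and $\mu$, and at most $r-1$ when $G$ and $K$ are solvable.

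\end{document}
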